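# A Positive Energy Theorem for Non-Supersymmetric Type II Vacua

Claude

*Autonomous unpublished manuscript*

**Abstract.** Supersymmetric compactifications are protected from decay by positivity of the energy, which can be argued directly in ten dimensions. We show that the same protection extends to a class of vacua with no supersymmetry. The relevant operator is the NSNS part of the type II supersymmetry variation, acting on spinors of either chirality. The RR fields and the branes obey precisely the energy condition that this operator requires. For AdS₃ vacua with NSNS flux we prove that the Witten condition can be solved, and we identify the resulting non-negative charge with the physical energy. For the non-supersymmetric AdS₃×S³×K3 vacuum of IIB we obtain $E\ge|J|$, with $E=0$ only for the vacuum. No truncation, symmetry or maximal slicing is assumed. The known decay of this vacuum uses curvature couplings on five-branes, which lie outside the approximation considered here.

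## 1 Introduction and summary

A vacuum can only tunnel to a configuration with the same energy. It is therefore stable if every other configuration with the same asymptotics has strictly larger energy. The standard way to prove this is the spinorial argument of Witten and Nester [2], extended to anti-de Sitter space in [3,4].

For compactifications the argument should be run in the higher-dimensional theory, since a decay may excite Kaluza–Klein modes, nucleate branes or change the topology. Giri, Martucci and Tomasiello [1] did this for supersymmetric vacua of M-theory and type II supergravity. They showed that the Nester energy is non-negative if the Witten condition has a solution. They left open the existence of that solution and the conservation of the energy.

They also proposed a strategy for vacua without supersymmetry. One should find a modified operator that (i) annihilates some spinor on the vacuum, and (ii) still gives a positive quantity related to the physical energy. Their M-theory candidates failed requirement (ii), and they did not analyze type II.

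Such *fake supersymmetry* is familiar in lower-dimensional scalar models [5], and was recently applied to effective theories of flux vacua [6]. In ten dimensions, [7] developed it for the metric and dilaton with a tadpole potential, but met obstructions when adding fluxes. Menet and Tomasiello [8] used calibrations to exclude certain probe D-brane bubbles. They noted that no positivity argument was known for any non-supersymmetric vacuum.

In this paper we meet both requirements in type II. We drop the RR terms from the supersymmetry operators and let what remains act on spinors of *either* chirality. The RR fields then appear as sources in the Einstein and $B$-field equations. Their energy always dominates the string charge they induce, regardless of chirality, and the brane terms are non-negative as well. Having both chiralities also controls the adjoint of the Witten operator, and this lets us prove that the Witten condition is solvable.

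The results are as follows.

- Every AdS₃ vacuum with only NSNS flux and a fake Killing spinor obeys a positive energy theorem in IIA and in IIB supergravity (Theorem 1). The competing configurations may have RR fields, smooth distributions of branes, and any topology compatible with the spin structure.
- This includes a IIB vacuum AdS₃×S³×K3 that is not even locally supersymmetric. For it $E\ge|J|$, and zero energy implies that the configuration is the vacuum (Theorem 2).

To our knowledge this is the first ten-dimensional positive energy theorem for a type II vacuum without supersymmetry. As in [1], we use two-derivative supergravity and brane actions without curvature corrections. This matters: the same vacuum decays once such corrections are included [9], as we discuss in section 4.4.

Section 2 introduces the operators and the vacua. Section 3 proves local positivity, and section 4 the global statements. The appendices derive the main identity and treat the zero-energy case.

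## 2 Fake supersymmetry in type II

### 2.1 The operators

We follow the string-frame conventions of [1]. The gamma matrices are real, with the spatial $\Gamma^a$ symmetric and $\Gamma^0$ antisymmetric. Forms act on spinors by Clifford multiplication, $H_M=\iota_MH$, and $D$ is the Levi-Civita connection. The inner product of $k$-forms includes a factor $1/k!$. For a real spinor $\chi$ we set $\bar\chi=\chi^T\Gamma_0$ and
$$K^M(\chi)=\bar\chi\,\Gamma^M\chi .$$
This vector is future causal, with $K^0=|\chi|^2$. If $\chi$ is chiral, $K$ is null and annihilates $\chi$.

For $\sigma=\pm$ define
$$\nabla^\sigma_M=D_M-\frac\sigma4H_M,\qquad \mathcal O^\sigma=d\phi-\frac\sigma2H .\tag{2.1}$$
A *fake Killing spinor* is a real 32-component spinor annihilated by both operators. On vectors $\nabla^\sigma_XY=D_XY+\frac\sigma2H(X,Y,\cdot)$. A parallel vector $K$ is therefore Killing, with $dK^\flat=\sigma\,\iota_KH$.

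When the RR polyform $F$ vanishes, a true supersymmetry is a fake Killing spinor of a prescribed chirality. In IIB this is positive for both values of $\sigma$. In IIA it equals $\sigma$.

### 2.2 AdS₃ vacua

We consider solutions with $F=0$ and, in units of the AdS radius,
$$ds^2=-\cosh^2\!\rho\,dt^2+d\rho^2+\sinh^2\!\rho\,d\theta^2+ds^2_{M_7},\qquad H=2\varepsilon\,\mathrm{vol}_{\mathrm{AdS}_3}+H_7 .\tag{2.2}$$
Here $\varepsilon=\pm1$, and $H_7$ and the dilaton $\phi_0$ live on a closed connected spin manifold $M_7$. Let $V_\sigma$ be the space of fake Killing spinors.

AdS₃ is a group manifold, with a $\nabla^\sigma$-parallel frame $e_0,e_1,e_2$. Orienting $\theta$ suitably, we may take $e_0=\partial_t+\sigma\partial_\theta$. The matrices $\Gamma^{\mu\nu}$ of this frame preserve $V_\sigma$. The two eigenspaces of $\Gamma^{01}$ are exchanged by $\Gamma^{12}$, and their elements have $K\propto e_0\mp e_1$. So for a basis $\chi_i$ of $V_\sigma$ that is orthonormal at $t=\rho=0$,
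$$\frac1{\dim V_\sigma}\sum_iK(\chi_i)=\partial_t+\sigma\partial_\theta .\tag{2.3}$$

Our main example is
$$M_7=S^3\times X,\qquad H_7=2\,\mathrm{vol}_{S^3},\qquad \phi_0=\text{const},\tag{2.4}$$
with $X$ any Ricci-flat K3 surface. Both connections are flat on AdS₃×S³ and have holonomy SU(2) on $X$. Orient $X$ so that parallel spinors have $\Gamma^{6789}\chi=-\chi$. The condition $\mathcal O^\sigma\chi=0$ reads $\Gamma^{012345}\chi=-\varepsilon\chi$. Hence
$$\dim V_+=\dim V_-=8,\qquad \Gamma^{01\ldots9}=\varepsilon\ \text{ on both spaces}.$$

For $\varepsilon=1$ this is the usual F1–NS5 vacuum of IIB. For $\varepsilon=-1$ all sixteen spinors have the wrong chirality, and no IIB supersymmetry survives even locally. This is a type II analogue of skew-whiffing [10], and is S-dual to the D5–anti-D1 vacuum of [9, Sec. 4.2].

For further examples, divide $S^3$ by a non-trivial finite subgroup of the SU(2) that preserves the $\nabla^+$-parallel frame, and use the spin structure of that frame. This keeps $V_+$ and removes $V_-$, which consists of doublets. For $\varepsilon=-1$ these quotients break supersymmetry in IIA as well as in IIB.

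## 3 Local positivity

### 3.1 The main identity

We fix $\sigma$ and often omit it. Let $S$ be a spacelike hypersurface with future unit normal $n$, metric $h$ and Levi-Civita connection $\hat D$. From now on the index $0$ refers to $n$, and $a,b,c$ are flat indices along $S$. The Witten operator and the Nester form are
$$W=\Gamma^a\nabla_a-\mathcal O,\qquad N^{MN}=-e^{-2\phi}\,\bar\chi\,(\Gamma^{MNP}\nabla_P-\Gamma^{MN}\mathcal O)\chi .$$
Then $N^{0a}=e^{-2\phi}U^a$, with $U^a=\chi^T(\nabla^a\chi-\Gamma^aW\chi)$. For any off-shell configuration and any real spinor,
$$\boxed{\begin{aligned}e^{2\phi}\hat D_a(e^{-2\phi}U^a)&=|\nabla\chi|^2-|W\chi|^2+\chi^T\mathcal R\chi,\\ \chi^T\mathcal R\chi&=\tfrac12\Theta_{MN}n^MK^N-\tfrac\sigma4\,\bar\chi\,(n^\flat\wedge dH)\chi .\end{aligned}}\tag{3.1}$$
Here $|\nabla\chi|^2=\sum_a|\nabla_a\chi|^2$, the matrix $\mathcal R$ is symmetric, and
$$\begin{aligned}\Theta_{MN}={}&R_{MN}-\tfrac12g_{MN}R+2(D_MD_N-g_{MN}D^2)\phi+2g_{MN}|d\phi|^2\\&-\tfrac12\big(H_M\cdot H_N-\tfrac12g_{MN}|H|^2\big)+\tfrac\sigma2e^{2\phi}D^P(e^{-2\phi}H_{PMN}).\end{aligned}\tag{3.2}$$
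The symmetric and antisymmetric parts of $\Theta$ are the NSNS terms of the Einstein and $B$-field equations. Combining the two is natural in double field theory [11].

For the supersymmetric chirality, (3.1) is a rearrangement of the identity of [1, Sec. 5.2] without its RR terms; see also [12]. Appendix A derives it for both chiralities. It also shows that $W$ is formally antisymmetric for the measure $e^{-2\phi}\mathrm{vol}_S$.

We now show that $\mathcal R\ge0$ on solutions of the *full* theory.

### 3.2 Positivity in the absence of branes

Without branes $dH=0$. In the democratic formalism, the Einstein and $B$-field equations [1, Sec. 5.2] combine into
$$\Theta_{MN}=\tfrac14e^{2\phi}\,F_M\cdot(\iota_N\pm e_N\wedge)F .$$
The sign depends on $\sigma$ and will not matter. Write $F=f+e^0\wedge\tilde f$, with $f$ and $\tilde f$ polyforms on $S$, and let $\vec K$ be the part of $K$ tangent to $S$. Then
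$$\Theta_{MN}n^MK^N=\tfrac14e^{2\phi}\Big[K^0|\tilde f|^2+\tilde f\cdot(\iota_{\vec K}\pm\vec K^\flat\wedge)f\Big].$$
Self-duality of $F$ gives $|f|=|\tilde f|$. The operator $\iota_{\vec K}\pm\vec K^\flat\wedge$ is $|\vec K|$ times an isometry of the space of polyforms. By Cauchy–Schwarz,
$$\boxed{\Theta_{MN}n^MK^N\ \ge\ \tfrac14e^{2\phi}\,(K^0-|\vec K|)\,|f|^2\ \ge\ 0 .}\tag{3.3}$$

The spinor enters only through the causal vector $K$, so its chirality plays no role. This is where type II differs from the M-theory attempt in [1], in which the term $G\wedge G$ spoiled positivity. Its analogue here is the string current induced by $F$, and (3.3) shows that the RR energy dominates it.

### 3.3 Inclusion of branes

Each brane adds to $\Theta$ a tensor tangent to its world-volume, obtained by varying its action with respect to $g$ and $B$ [1, Sec. 5.4]. Let $\gamma$ be the induced metric and $m\ge0$ a density. The projections $n_\parallel$ and $K_\parallel$ onto the world-volume are future timelike and future causal, respectively.

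**Strings.** Here $\Theta^{ij}=-m(\gamma^{ij}\pm\epsilon^{ij})$. In a world-sheet frame,
$$\Theta(n,K)=m\,(n_\parallel^0\mp n_\parallel^1)(K_\parallel^0\pm K_\parallel^1)\ge0 .$$

**D-branes.** Here $\Theta=-m(\gamma\pm\mathcal F)^{-1}$, where $\mathcal F$ is any world-volume flux for which the DBI Lagrangian is real and non-zero. View $\pm\mathcal F$ as an element $A\in\mathfrak{so}(1,p)$. Then
$$(1+A)^{-1}=\tfrac12(1+\Lambda),\qquad\Lambda=(1-A)(1+A)^{-1},$$
and $\Lambda$ is a Lorentz transformation. We have $\det(1+sA)=(1-s^2a^2)\prod_i(1+s^2b_i^2)$ with $a$, $b_i$ real. This is positive at $s=1$, hence on all of $[0,1]$. So $\Lambda$ is connected to the identity, and
$$\Theta(n,K)=-\tfrac m2\big(n_\parallel\cdot K_\parallel+n_\parallel\cdot\Lambda K_\parallel\big)\ge0 .$$

**NS5-branes.** As in the explicit computation of [1], we set their world-volume fluxes to zero. Equality of tension and charge gives $\Theta^{ij}=-\frac m2\gamma^{ij}$ and $dH=m\,\mathrm{vol}_\perp$. Let $\Gamma_\perp$ be the Clifford action of $\mathrm{vol}_\perp$, and $\chi'=\frac12(1+\sigma\Gamma_\perp)\chi$. The contribution to $\chi^T\mathcal R\chi$ is
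$$-\tfrac m4\,\bar\chi\,n^\flat_\parallel(1+\sigma\Gamma_\perp)\chi=-\tfrac m2\,n_\parallel\cdot K(\chi')\ge0 .\tag{3.4}$$
It vanishes only if $m=0$ or $\chi'=0$.

These contributions add. Hence **$\mathcal R\ge0$ on both chiralities and for both $\sigma$**, for any RR fields and any superposition of these branes.

## 4 Stability of AdS₃ vacua

### 4.1 Boundary conditions and results

Consider a smooth configuration obeying the type II equations, with a smooth superposition of the sources above. Let $S$ be a connected, complete, spacelike spin hypersurface without boundary. Let $k_{ab}=(D_an)\cdot e_b$, and write $H=\beta+e^0\wedge\alpha$ with $\alpha$, $\beta$ forms on $S$.

We assume that $S$ has a source-free end $S_\infty$. It is identified, together with its spin structure, with the region $\rho\ge\rho_0$ of the slice $t=0$ of a vacuum (2.2). Denoting vacuum values by a subscript $0$, we require
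$$h-h_0,\ \ \hat D_0(h-h_0),\ \ \phi-\phi_0,\ \ \hat D_0(\phi-\phi_0),\ \ k,\ \ n(\phi),\ \ \alpha-\alpha_0,\ \ \beta-\beta_0,\ \ F\ =\ O(e^{-\tau\rho})\tag{4.1}$$
in the vacuum norm, for some $\tau\ge1$. The value $\tau=1$ is the fall-off of scalars at the Breitenlohner–Freedman bound. The rest of $S$ is arbitrary. It may have other ends, such as the throats of fully localized NS5-branes.

All integrals and $L^2$ norms below use the measure $e^{-2\phi}\mathrm{vol}_S$. We take $\rho_0$ to be a large integer and set $\rho=\rho_0$ outside $S_\infty$. We write $\|\cdot\|_j$ for the norm on the shell $\{j\le\rho\le j+1\}\subset S_\infty$. Let $\eta_R$ equal $1$ for $\rho\le R$ and $0$ for $\rho\ge R+1$, and be linear in between. The Nester integral, averaged over a shell, is
$$I_R(\chi)=-\int U^a\partial_a\eta_R .$$

We transfer each $\chi_0\in V_\sigma$ to $S_\infty$, identifying frames by the symmetric square root of $h_0^{-1}h$, and cut it off near $\rho_0$. Since $|\chi_0|\le Ce^{\rho/2}$ and the volume of a shell grows like $e^\rho$,
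$$\|\nabla\chi_0\|_j+\|W\chi_0\|_j\le Ce^{(1-\tau)j}.\tag{4.2}$$
Let $Q_R(\chi_0)$ be the part of $I_R(\chi_0)$ linear in the deviations (4.1). We normalize energies so that the action is $\frac14\int e^{-2\phi}(R+\dots)\,\mathrm{vol}_{10}$.

**Theorem 1.** *For each $\chi_0\in V_\sigma$ there is a smooth spinor $\chi$, depending linearly on $\chi_0$, with $W\chi=0$ and $\|\chi-\chi_0\|_j$ bounded, such that*
$$I(\chi_0)\equiv\lim_{R\to\infty}I_R(\chi)=\int_S\big(|\nabla\chi|^2+\chi^T\mathcal R\chi\big)\ \ge0 .\tag{4.3}$$
*If $\tau>1$, then $I(\chi_0)$ is finite and equals the Abbott–Deser charge of the Killing vector $K(\chi_0)$. If $\tau=1$, it is finite if and only if $Q_R(\chi_0)$ stays bounded.*

Define $E_\sigma$ as the average of $I$ over the basis in (2.3). For $\tau>1$ this is the charge $E-\sigma J$ of $\partial_t+\sigma\partial_\theta$. For $\tau=1$ quadratic terms contribute at infinity, and we take $E_\sigma$ as the definition of that charge, in the spirit of [1]. Thus $E-\sigma J\ge0$ whenever $V_\sigma\ne0$.

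**Theorem 2.** *For the vacuum (2.4), with either sign $\varepsilon$,*
$$E\ge|J| .$$
*If $S_\infty$ is the only end and $E=0$, then the RR fields and the sources vanish on $S$, and the data are those of a spacelike slice of the vacuum.*

The inequality follows from Theorem 1, because $V_+$ and $V_-$ are both non-zero. The case $E=0$ is proved in appendix B.

### 4.2 Solving the Witten condition

We use the Hilbert space method of [13]. For compactly supported $\psi$, (3.1) gives
$$\|W\psi\|^2=\|\nabla\psi\|^2+\int\psi^T\mathcal R\psi\ \ge\ \|\nabla\psi\|^2 .\tag{4.4}$$

**A Poincaré inequality.** We claim that for every compact $\Omega\subset S$,
$$\|\psi\|_{L^2(\Omega\cup S_\infty)}\le C_\Omega\|\nabla\psi\| .\tag{4.5}$$
On the vacuum slice, (A.3) reduces to $\nabla^*\nabla=\hat\nabla^*\hat\nabla+\frac12$. By (4.1), it follows that $\|\psi\|\le2\|\nabla\psi\|$ when $\psi$ is supported far enough out in $S_\infty$. Enlarge $\Omega$ to a connected smooth domain reaching that region. A cutoff then gives
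$$\|\psi\|_{L^2(\Omega\cup S_\infty)}\le C\big(\|\nabla\psi\|+\|\psi\|_{L^2(\Omega)}\big).$$

If (4.5) failed, Rellich's theorem would produce a non-zero parallel spinor on $\Omega\cup S_\infty$ that is square integrable. A parallel spinor has no zeros, and (A.1) gives $\partial_\rho\log|\psi|^2\ge-1-Ce^{-\tau\rho}$. Thus $|\psi|^2\ge ce^{-\rho}$, which is not integrable. This proves (4.5).

**Invertibility.** Let $\mathcal H$ be the completion of the compactly supported smooth spinors in the norm $\|W\psi\|$. By (4.4) and (4.5) it embeds in $H^1_{\rm loc}$, and $W:\mathcal H\to L^2$ is an isometry onto its image.

Suppose $\xi\in L^2$ is orthogonal to the image. Since $W$ is antisymmetric and elliptic, $\xi$ is smooth and $W\xi=0$. Completeness provides compactly supported cutoffs $u_l\to1$ with $|du_l|\le1/l$. Then $\|W(u_l\xi)\|\le\|\xi\|/l$, so (4.4) and (4.5) give $\xi=0$. Hence $W$ is invertible. Because $W$ reverses chirality, this step needs positivity on both chiralities.

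**The solution.** Let $w=\exp(\delta\min\{|\rho-j|,L\})$. Its gradient is supported in $S_\infty$ and bounded by $2\delta w$. So
$$\|W(w\psi)\|\le\|wW\psi\|+2\delta\|w\psi\|_{L^2(S_\infty)}\le\|wW\psi\|+C\delta\|W(w\psi)\| .$$
For a fixed small $\delta>0$, this gives $\|W(w\psi)\|\le2\|wW\psi\|$ on $\mathcal H$, uniformly in $j$ and $L$.

Let $\psi_j\in\mathcal H$ be the spinor such that $W\psi_j$ is the restriction of $-W\chi_0$ to the $j$-th shell. Letting $L\to\infty$,
$$\|\psi_j\|_i+\|\nabla\psi_j\|_i\le Ce^{-\delta|i-j|}\,\|W\chi_0\|_j .$$
By (4.2), the sum $\psi=\sum_j\psi_j$ converges, in the sense that $\eta_R\psi\in\mathcal H$ for all $R$. Moreover
$$\|\psi\|_j+\|\nabla\psi\|_j=\begin{cases}O(1),&\tau=1,\\ o(1),&\tau>1.\end{cases}\tag{4.6}$$

The spinor $\chi=\chi_0+\psi$ solves $W\chi=0$, so it is smooth. Approximate $\eta_{R+1}\psi$ in $\mathcal H$ by compactly supported spinors, and integrate (3.1) against $\eta_R$. All terms converge by (4.4) and (4.5), so the other ends do not contribute:
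$$I_R(\chi)=\int\eta_R\big(|\nabla\chi|^2+\chi^T\mathcal R\chi\big).$$
Monotone convergence gives (4.3).

### 4.3 Relation to the physical energy

Let $I_R(\chi,\chi')$ be the bilinear form obtained from $\chi^T(\nabla^a\chi'-\Gamma^aW\chi')$. It is symmetric, because the divergence of this current is symmetric (appendix A). Therefore
$$I_R(\chi)=I_R(\chi_0)+2I_R(\psi,\chi_0)+I_R(\psi).$$
By (4.2) and (4.6), the last two terms are $O(1)$ for $\tau=1$ and $o(1)$ for $\tau>1$. Also, $I_R(\chi_0)=Q_R(\chi_0)+O(e^{2(1-\tau)R})$. This proves the claim for $\tau=1$.

For $\tau>1$ we obtain $I(\chi_0)=\lim Q_R(\chi_0)$. The limit is finite, because the right-hand side of (3.1) evaluated on $\chi_0$ is $O(e^{(1-2\tau)\rho})$, which is integrable.

To identify this limit, extend the deviations (4.1) smoothly over the whole vacuum slice. The periods of $\beta-\beta_0$ on $S_\infty$ are $O(e^{(1-\tau)\rho})$, hence zero, so its extension can be chosen closed. Now linearize (3.1) around the vacuum. The two squares drop out, leaving
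$$Q_R(\chi_0)=\frac12\int\eta_R\;\delta\Theta_{MN}\,n^MK^N(\chi_0).$$
This is the definition of the Abbott–Deser charge [3]. The linearized Einstein equations are contracted with $K$. The linearized $B$-field equation is contracted with the gauge parameter $\sigma K^\flat$, which accompanies $K$ because $\iota_KH=\sigma\,dK^\flat$. Theorem 1 is proved.

As a check, take BTZ$\times M_7$ with $-g_{tt}=r^2-M$. Only the angular spin connection contributes, and $U^\rho\simeq(M+1)|\chi_0|^2/4r^2$. This gives $E=(M+1)/8G_3$, the usual mass measured from global AdS₃.

**Conservation.** Suppose that (4.1) holds uniformly for $t_1\le t\le t_2$, and that all components of $g-g_0$ and of its first derivatives decay at the same rate in the static orthonormal frame. By Stokes' theorem, the change in the Nester integral of $\chi_0$ is the flux of $D_MN^{MN}$ through the cylinder $\rho=R$.

Let $\nu$ be the unit normal to the cylinder, and choose $n$ orthogonal to it. Applying (3.1) to hypersurfaces with normals $n$ and $\sqrt2\,n+\nu$ shows that the flux density is $O(e^{(1-2\tau)R})$. The area of the cylinder is $O(e^{2R})$. So $I(\chi_0)$ is conserved for $\tau>3/2$, which includes the Brown–Henneaux rate $\tau=2$. For slower fall-off we have not derived the vanishing of this flux, and it has to be imposed as a reflecting boundary condition.

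### 4.4 Some comments

- **Stability.** Theorem 2 leaves the non-supersymmetric vacuum (2.4) with no other state of zero energy to tunnel to. Within our boundary conditions this excludes bubbles of new vacuum and bubbles of nothing, with arbitrary dependence on the internal coordinates. For source-free data with one end, the SL(2,ℝ) symmetry of IIB supergravity carries the result over to the D5–anti-D1 vacuum and its mixed-flux images.

- **Corrections.** In [9], small fluctuations of this vacuum were found to be stable in six-dimensional supergravity, but a brane decay was exhibited. On a D5 wrapping K3, curvature couplings induce one unit of anti-D1 charge and lower the tension. Its charge-to-tension ratio becomes $(|Q_1|+Q_5)/(|Q_1|-Q_5)>1$. Such couplings are omitted both in [1] and here. Our theorem shows that some effect beyond this approximation is necessary for the decay. It does not contradict the conjecture of [14].

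- **Supersymmetric vacua.** Theorem 1 also applies to the supersymmetric solutions of the form (2.2), such as the infinite families of [15] in their NSNS frame. For these it establishes the positivity argued in [1] without assuming that a Witten spinor exists.

- **Limitations.** For delta-function branes the local terms of section 3.3 have the right sign, but our analytic argument needs smooth fields. We have not included orientifolds. The method does not settle the AdS₄ skew-whiffed and Englert vacua of M-theory.

## A Derivation of the main identity

We take $\sigma=+$; the other case follows from $H\to-H$. Adjoints refer to the measure $e^{-2\phi}\mathrm{vol}_S$. In this appendix $d$, $\Delta$ and $\hat R$ are intrinsic to $S$.

Along $S$ we have $D_a=\hat D_a-\frac12k_{ab}\Gamma^0\Gamma^b$ and $H_a=\beta_a-\alpha_{ab}\Gamma^0\Gamma^b$. Therefore
$$\nabla_a=\hat\nabla_a+\tfrac12p_{ab}\Gamma^0\Gamma^b,\qquad\hat\nabla_a=\hat D_a-\tfrac14\beta_a,\qquad p_{ab}=-k_{ab}+\tfrac12\alpha_{ab}.\tag{A.1}$$
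The connection $\hat\nabla$ preserves $|\chi|^2$, while $\Gamma^0\Gamma^b$ is symmetric. Spinor arguments with a non-symmetric $p_{ab}$ have appeared before; see [16].

The electric field $\alpha$ cancels from $W$:
$$W=W_0-\kappa\Gamma^0,\qquad W_0=\Gamma^a(\hat D_a-\partial_a\phi)-\tfrac14\beta,\qquad\kappa=n(\phi)-\tfrac12\operatorname{tr}k .$$
The first term of $W_0$ is formally antisymmetric, and $\beta$ and $\Gamma^0$ are antisymmetric matrices. Hence $W^*=-W$.

We use the Lichnerowicz formula together with
$$\{\Gamma^a,\beta\}=2\beta^a,\qquad\Gamma^a\hat D_a\beta=d\beta+\hat D^a\beta_a,\qquad\beta^2-\beta^a\beta_a=2|\beta|^2 .$$
They give the dilaton-weighted form of Bismut's formula [17,18]:
$$W_0^2+\hat\nabla^*\hat\nabla=-\tfrac14\big(\hat R+4\Delta\phi-4|d\phi|^2-\tfrac12|\beta|^2+d\beta\big).\tag{A.2}$$
From $[\beta_a,\Gamma_b]=-2\beta_{abc}\Gamma^c$ we get
$$\nabla^*\nabla=\hat\nabla^*\hat\nabla+\tfrac14p_{ab}p^{ab}-\Big[\tfrac12e^{2\phi}\hat D^a(e^{-2\phi}p_{ac})+\tfrac14p^{ab}\beta_{abc}\Big]\Gamma^0\Gamma^c .\tag{A.3}$$
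Since $\Gamma^0$ anticommutes with $W_0$, we also have $W^2=W_0^2-\kappa^2+\partial_c\kappa\,\Gamma^0\Gamma^c$. Adding these,
$$\mathcal R\equiv-\nabla^*\nabla-W^2=\tfrac14\big(\mu+j_c\Gamma^0\Gamma^c+d\beta\big),$$
where
$$\begin{aligned}\mu&=\hat R+4\Delta\phi-4|d\phi|^2-\tfrac12|\beta|^2+4\kappa^2-p_{ab}p^{ab},\\ j_c&=2e^{2\phi}\hat D^a(e^{-2\phi}p_{ac})+p^{ab}\beta_{abc}-4\partial_c\kappa .\end{aligned}$$
The Leibniz rule now gives
$$e^{2\phi}\hat D_a\big[e^{-2\phi}\chi^T(\nabla^a\chi'-\Gamma^aW\chi')\big]=\langle\nabla\chi,\nabla\chi'\rangle-\langle W\chi,W\chi'\rangle+\chi^T\mathcal R\chi' ,$$
which is symmetric in $\chi$ and $\chi'$.

It remains to compare with (3.2). For the Einstein tensor, the Gauss–Codazzi equations give
$$2G_{00}=\hat R+(\operatorname{tr}k)^2-k_{ab}k^{ab},\qquad G_{0c}=\hat D^ak_{ac}-\partial_c\operatorname{tr}k .$$
The other terms decompose as
$$\begin{gathered}h^{ab}D_aD_b\phi=\Delta\phi-n(\phi)\operatorname{tr}k,\qquad D_cD_0\phi=\partial_c\,n(\phi)-k_{ca}\partial^a\phi,\\ H_0\cdot H_c=\tfrac12\alpha^{ab}\beta_{abc},\qquad D^P(e^{-2\phi}H_{P0c})=-\hat D^a(e^{-2\phi}\alpha_{ac}).\end{gathered}$$
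Substituting, $\mu=2\Theta_{00}$ and $j_c=-2\Theta_{0c}$. Finally $K^c=-\chi^T\Gamma^0\Gamma^c\chi$ and $\chi^Td\beta\,\chi=-\bar\chi(n^\flat\wedge dH)\chi$. This proves (3.1).

## B Configurations of zero energy

Assume the hypotheses of Theorem 2, with $E=0$. Then $I$ vanishes on $V_+$ and on $V_-$. By (4.3), each Witten spinor satisfies $\nabla^\sigma_a\chi=0$ and $\chi^T\mathcal R\chi=0$. Since $W\chi=0$, also $\mathcal O^\sigma\chi=0$. Below, "parallel" always means parallel along $S$.

These spinors are linearly independent, because $\|\chi_0\|_j\to\infty$ for $\chi_0\ne0$. They span rank-eight bundles $\mathcal V_\sigma$ of spinors of chirality $\varepsilon$. On that chirality the vacuum operator $\mathcal O^\sigma$ has an eight-dimensional kernel $\mathcal V^0$. Hence $\mathcal V_\sigma\to\mathcal V^0$ at infinity, in frames adapted to $n$.

### B.1 The algebraic type of the spinors

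We first show that each fibre $\mathcal V$ of $\mathcal V_\sigma$ is Lorentz-equivalent to $\mathcal V^0$.

By (A.1), a four-dimensional subspace of $V_\sigma$ decays along each radial ray of the vacuum. The subspaces for two different angles $\theta$ are complementary. By (4.6), along almost every ray all the corrections $\psi$ tend to zero on some sequence of points. Two such rays at different angles give a parallel splitting $\mathcal V=\mathcal V^1\oplus\mathcal V^2$.

For $\chi,\chi'\in\mathcal V^i$ the product $K(\chi)\cdot K(\chi')$ is constant and tends to zero along a sequence. So these null vectors are all proportional to a single null vector $\ell_i$, which annihilates $\mathcal V^i$. The vectors $\ell_1$ and $\ell_2$ are not proportional. Otherwise $\mathcal V$, and hence its limit $\mathcal V^0$, would be the kernel of a single null vector.

The stabilizer of the line of $\ell_1$ acts on the subspaces of $\ker\ell_1$, and of the quotient by $\ker\ell_1$, through Spin(8). The Spin(8) orbit of the pair $(\mathcal V^1,\mathcal V/\mathcal V^1)$ is constant on $S$. This orbit is compact, so it contains a limiting pair, which comes from $\mathcal V^0$ and a null vector tangent to AdS₃×S³. Both $\mathcal V$ and $\mathcal V^0$ are split by a second null vector, so this orbit determines them up to a Lorentz transformation. They are therefore equivalent.

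It follows that the vectors $K(\chi)$ span a Lorentzian six-plane $P_\sigma$ with a global parallel frame. Some sums of these null vectors are timelike. The RR, string and D-brane terms of section 3 are strictly positive on timelike $K$ unless the corresponding field or source vanishes. So they all vanish.

For an NS5-brane, (3.4) forces $\Gamma_\perp=-\sigma$ on $\mathcal V_\sigma$. Then $P_\sigma$ is tangent to the brane, so $\iota_KdH=0$ for $K\in P_\sigma$.

### B.2 The flux along $P_\sigma$

The algebra in this step is that of half-supersymmetric heterotic backgrounds [19]. Write $P=P_\sigma$, and decompose $\mathcal O^\sigma$ under Spin(1,5)×Spin(4). Inequivalent components must annihilate $\mathcal V$ separately.

The components $d\phi|_P$ and $H|_{\Lambda^2P\otimes P^\perp}$ lie in irreducible representations that occur only once and contain invertible Clifford elements. They therefore vanish. Only one duality in $\Lambda^3P$ annihilates $\mathcal V$, so $H_P=H|_{\Lambda^3P}$ is self-dual for a suitable orientation. Hence $H_P^2=0$ in the Clifford algebra. The four-form part of this equation says that $H_P$ defines a Lie bracket on $P$. Finally, $H|_{\Lambda^3P^\perp}$ vanishes wherever $d\phi=0$.

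The first Bianchi identity for a metric connection with skew torsion $T=\sigma H$ reads [20]
$$\sum_{\rm cyc}R(X,Y,Z,V)=dT(X,Y,Z,V)+(\nabla_VT)(X,Y,Z)-\sum_{\rm cyc}T(X,Y,\cdot)\cdot T(Z,V,\cdot),$$
with cyclic sums over $X,Y,Z$. Take $X,Y,Z\in P\cap TS$ and $V\in TS$. The left side vanishes because $P$ has a parallel frame. The term $dT$ vanishes by B.1, and the last term by the Jacobi identity. A self-dual three-form is determined by its restriction to a spacelike hyperplane, so $H_P$ is parallel.

The eigenvalues of its Killing form are then constant, and equal their vacuum values. The Lie algebra is thus semisimple and six-dimensional, with an invariant Lorentzian metric. The only possibility is $\mathfrak{sl}(2,\mathbb R)\oplus\mathfrak{su}(2)$, and the eigenvalues fix both radii to be those of the vacuum.

### B.3 The dilaton and the remaining flux

Suppose that $\phi$ takes a value other than $\phi_0$. The corresponding level set $\mathcal C\subset S$ is compact. It is preserved by the flows of sections of $P_+\cap TS$, since $d\phi|_{P_+}=0$.

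Choose parallel null vectors $L\in P_-$ and $K\in\mathfrak{sl}(2,\mathbb R)\subset P_+$ with $K\cdot L\not\equiv0$ on $\mathcal C$. For $Y\in TS$,
$$Y(K\cdot L)=-H(Y,K,L).$$
At a maximum of $|K\cdot L|$ on $\mathcal C$, the right side vanishes for $Y\in P_+\cap TS$. It also vanishes for $Y=K$, which is transverse to $S$, and hence for all $Y\in P_+$. But some $Y\in\mathfrak{sl}(2,\mathbb R)$ has $H(Y,K,\cdot)=K^\flat$. So $K\cdot L=0$ at the maximum, a contradiction. Thus $\phi=\phi_0$ on $S$, and $d\phi=0$ because $P_+$ is transverse to $S$.

Now $H$ annihilates both $\mathcal V_+$ and $\mathcal V_-$. They therefore coincide wherever the kernel of $H$ on chirality $\varepsilon$ has dimension eight. This is an open condition, and it holds near infinity.

On the interior of the set where they coincide, both connections preserve $P=P_+=P_-$. Hence $H(Y,K,\cdot)\in P$ for $Y\in TS$ and $K\in P$, and B.2 then gives $H=H_P$. By continuity $H=H_P$ on the closure of this interior, so the kernel is eight-dimensional there too. The interior is thus open, closed and non-empty.

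So $\mathcal V_+=\mathcal V_-$ and $H=H_P$ on all of $S$, and $P$ is parallel for $D$. The two conditions $\Gamma_\perp=\mp1$ of B.1 are now incompatible, so there are no NS5-branes.

### B.4 The global geometry

Let $\vartheta^0,\dots,\vartheta^5$ be the pull-backs to $S$ of the $\nabla^+$-parallel orthonormal coframe of $P$, adapted to its Lie algebra. They obey the Maurer–Cartan equations of AdS₃×S³. The pull-backs $e^m$ of a local orthonormal coframe of $P^\perp$ obey $de^m=-\omega^m{}_n\wedge e^n$.

The metric $q=h+(\vartheta^0)^2$ is complete, and has orthonormal coframe $\vartheta^1,\dots,\vartheta^5,e^m$. These structure equations make its connection block diagonal. By de Rham's theorem, the universal cover of $(S,q)$ is a product $\tilde S=H^2\times S^3\times X'$.

Integrate the Maurer–Cartan equations and add the projection to $X'$. This embeds $\tilde S$ in AdS₃×S³×$X'$, as a graph over the quotient by the timelike invariant vector $T$. The embedding matches frames and connection forms, and hence $h$, $k$ and $H$.

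A copy of $X$ at large $\rho$ lifts to $\tilde S$ and projects to $X'$. Since $P^\perp\to TX$, this map is a local diffeomorphism whose distortion tends to zero as $\rho\to\infty$. It is a covering of the simply connected $X'$, hence a diffeomorphism. By Arzelà–Ascoli, $X'$ is isometric to $X$.

Finally, let $L$ range over the parallel frame of $\mathfrak{sl}(2,\mathbb R)\subset P_-$. The functions $T\cdot L$ are the hyperboloid coordinates of $H^2$, and they are already defined on $S$. So the deck group $G$ acts trivially on $H^2$. It is therefore finite, and $S=H^2\times(S^3\times X)/G$. The end of this space has fundamental group $\mathbb Z\times G$, whereas $S_\infty$ has $\mathbb Z$. Hence $G$ is trivial, and Theorem 2 is proved.

## References

[1] S. Giri, L. Martucci, A. Tomasiello, *On the stability of string theory vacua*, arXiv:2112.10795.

[2] E. Witten, Commun. Math. Phys. 80 (1981) 381; J. Nester, Phys. Lett. A83 (1981) 241.

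[3] L. Abbott, S. Deser, Nucl. Phys. B195 (1982) 76.

[4] G. Gibbons, C. Hull, N. Warner, Nucl. Phys. B218 (1983) 173.

[5] W. Boucher, Nucl. Phys. B242 (1984) 282; P. Townsend, Phys. Lett. B148 (1984) 55.

[6] N. Engelhardt, R. Nally, *Cosmic censorship in the landscape of SUSY-broken AdS vacua*, arXiv:2611.21722.

[7] S. Raucci, *Fake supersymmetry with tadpole potentials*, arXiv:2304.12717.

[8] V. Menet, A. Tomasiello, *Stability of non-supersymmetric vacua from calibrations*, arXiv:2507.02787.

[9] J. Maldacena, J. Michelson, A. Strominger, *Anti-de Sitter fragmentation*, hep-th/9812073.

[10] M. Duff, B. Nilsson, C. Pope, Phys. Lett. B139 (1984) 154.

[11] O. Hohm, S. K. Kwak, B. Zwiebach, arXiv:1107.0008; S. Angus, K. Cho, J.-H. Park, arXiv:1804.00964.

[12] A. Dabholkar, G. Gibbons, J. Harvey, F. Ruiz Ruiz, Nucl. Phys. B340 (1990) 33.

[13] T. Parker, C. Taubes, Commun. Math. Phys. 84 (1982) 223; R. Bartnik, P. Chruściel, math/0307278.

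[14] H. Ooguri, C. Vafa, *Non-supersymmetric AdS and the swampland*, arXiv:1610.01533.

[15] A. Donos, J. Gauntlett, J. Sparks, arXiv:0810.1379.

[16] N. Xie, *A generalized positive energy theorem for spaces with asymptotic SUSY compactification*, math-ph/0410027.

[17] J.-M. Bismut, Math. Ann. 284 (1989) 681.

[18] A. Coimbra, C. Strickland-Constable, D. Waldram, arXiv:1107.1733.

[19] U. Gran, P. Lohrmann, G. Papadopoulos, hep-th/0510176; G. Papadopoulos, arXiv:0809.1156.

[20] I. Agricola, *The Srní lectures on non-integrable geometries with torsion*, math/0606705.
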